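\documentclass{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\square$\medskip}

\newcommand{\bsigma}[1]{\mathbf{\Sigma}^0_{#1}}
\newcommand{\bpi}[1]{\mathbf{\Pi}^0_{#1}}
\newcommand{\bdelta}[1]{\mathbf{\Delta}^0_{#1}}
\newcommand{\game}{\mathcal{G}}

\begin{document}

\begin{frontmatter}

\title{Completely Quasi-Metrizable Spaces of Arbitrary Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the assumption of a countable basis from de Brecht's characterization of the quasi-Polish subspaces of a quasi-Polish space. We show that a subspace of a (Smyth) completely quasi-metrizable space is completely quasi-metrizable if and only if it is a countable intersection of resolvable sets. A quasi-metrizable space is completely quasi-metrizable if and only if Player II wins the convergent strong Choquet game, if and only if it is an open continuous image of a complete metric space, if and only if it is a $G_\delta$ subspace of a locally compact sober space. Complete subspaces need not be Borel, even in locally Polish Tychonoff spaces. A completely quasi-metrizable space is Borel in every quasi-metric space containing it precisely when it is hereditarily weakly $\theta$-refinable. It is then always $\bpi 3$, and this bound is optimal. The original $\bpi 2$ characterization holds inside every hereditarily weakly $\theta$-refinable completely quasi-metrizable space. Whether it holds inside any other is independent of ZFC, relative to a strongly compact cardinal.
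\end{abstract}

\end{frontmatter}

\section{Introduction}

A subspace of a complete metric space is completely metrizable if and only if it is $G_\delta$. This classical theorem links completeness with definability, and it requires no separability assumption.

M. de Brecht \cite{debrecht} found its analogue for quasi-Polish spaces, the countably based spaces that admit a Smyth-complete quasi-metric. He proved that a subspace of a quasi-Polish space is quasi-Polish if and only if it is $\bpi 2$ in V. Selivanov's version of the Borel hierarchy. He also characterized the quasi-Polish spaces by a convergent form of the strong Choquet game. Both proofs use a countable basis, and the last section of \cite{debrecht} asks whether either result survives without one.

Several results in this direction are known. De Brecht showed that $\bpi 2$ subspaces inherit complete quasi-metrizability in any weight. H.-P. A. K\"unzi \cite{kunzi} proved that a quasi-metrizable space has a $\lambda$-base if and only if it admits a left $K$-complete quasi-metric, which is a weaker form of completeness, and he obtained a Smyth-complete quasi-metric when the space is also a Moore space. F. Dorais and C. Mummert \cite{dorais} showed that among $T_1$-spaces the game characterizes the open continuous images of complete metric spaces. De Brecht, J. Goubault-Larrecq, X. Jia and Z. Lyu \cite{lcs} showed that completely quasi-metrizable spaces are $G_\delta$ subspaces of continuous domains, and proved the converse for countably based spaces and for metrizable spaces.

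The purpose of this paper is to answer both questions, and to find the form that the subspace theorem takes in general. The game characterization holds for every quasi-metrizable space (Theorem~\ref{thm:game}). From it we obtain our main result (Theorem~\ref{thm:main}): \emph{a subspace of a completely quasi-metrizable space is completely quasi-metrizable if and only if it is a countable intersection of resolvable sets.} No assumption on weight or separation is needed. These sets are exactly the $\bpi 2$ sets in countably based spaces and in metrizable spaces, so the result contains both de Brecht's theorem and the classical one. We also extend K\"unzi's theorem from Moore spaces to all regular spaces, and the converse from \cite{lcs} to all quasi-metrizable spaces.

The literal $\bpi 2$ statement is false, and we determine how far it fails. A complete subspace can be non-Borel, even in a locally Polish Tychonoff space (Theorem~\ref{thm:pol}). Every completely quasi-metrizable space is either $\bpi 3$ in all quasi-metric spaces that contain it, or else non-Borel in some completely quasi-metrizable space, and a covering property decides which case occurs (Theorem~\ref{thm:dichotomy}). The level $\bpi 3$ cannot be lowered (Theorem~\ref{thm:sharp}). The same covering property, when imposed on the ambient space, restores the $\bpi 2$ characterization. Its necessity for this purpose is independent of ZFC, relative to a large cardinal (Theorems~\ref{thm:pmea} and~\ref{thm:qset}).

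Our method uses well-ordered partitions into relatively open pieces. Their use in the study of completeness goes back to H. Wicke and J. Worrell \cite{wicke}, and to the exhaustive sieves of E. Michael \cite{michael} and of R. Telg\'arsky and Wicke \cite{telgarsky}. For resolvable sets in compactifications of Tychonoff spaces, see P. Holick\'y and J. Spurn\'y \cite{holicky}. The step that leads to Smyth completeness is to show that a winning strategy makes the space fragmented, in the sense of J. Jayne and C. Rogers \cite{jayne}, by the symmetrization of every compatible quasi-metric.

The next section fixes notation, and Section~\ref{sec:resolvable} collects the facts we need about resolvable sets. The game characterization is proved in Section~\ref{sec:game} and the subspace theorem in Section~\ref{sec:subspaces}. Section~\ref{sec:borel} studies the Borel complexity of complete subspaces, and Section~\ref{sec:independence} contains the independence result.

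\section{Preliminaries}

We follow the terminology of \cite{debrecht}, and refer to \cite{kechris} for classical descriptive set theory.

A \emph{quasi-metric} on $X$ is a function $d\colon X\times X\to[0,\infty)$ that satisfies the triangle inequality and is such that $d(x,y)=d(y,x)=0$ if and only if $x=y$. The balls $B_d(x,\varepsilon)=\{y \mid d(x,y)<\varepsilon\}$ generate a first countable $T_0$ topology $\tau_d$. By the triangle inequality, each set $\{x \mid d(x,y)\leq\varepsilon\}$ is $\tau_d$-closed. We write $\widehat d(x,y)=\max\{d(x,y),d(y,x)\}$ for the associated metric.

A sequence $(x_n)$ is \emph{Cauchy} if for every $\varepsilon>0$ there is $n_0$ with $d(x_n,x_m)<\varepsilon$ whenever $m\geq n\geq n_0$. The quasi-metric is \emph{complete} if every Cauchy sequence converges with respect to $\widehat d$. It is \emph{left $K$-complete} if every Cauchy sequence converges with respect to $\tau_d$. A space is \emph{completely quasi-metrizable} if its topology is induced by a complete quasi-metric. This class is closed under countable products, as witnessed by $\sup_i\min\{2^{-i},d_i\}$.

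For a well-founded poset $P$, we let $P^\downarrow$ be the space whose open sets are the lower sets of $P$. Put $d(x,y)=0$ if $y\leq x$, and $d(x,y)=1$ otherwise. This quasi-metric is compatible with $P^\downarrow$, and every Cauchy sequence is eventually non-increasing, hence eventually constant. Thus $P^\downarrow$ and all of its subspaces are completely quasi-metrizable.

We use Selivanov's Borel hierarchy \cite{selivanov}. The $\bsigma 2$ sets are the countable unions of locally closed sets, that is, of differences of two open sets. The $\bpi 2$ sets are their complements. The $\bsigma 3$ sets are the countable unions of $\bpi 2$ sets, and the $\bpi 3$ sets are the countable intersections of $\bsigma 2$ sets. Every Borel set belongs to the $\sigma$-algebra generated by some countable family of open sets.

In the $n$-th round of the game $\game(X)$, Player I chooses a point $x_n$ and an open set $U_n$ with $x_n\in U_n\subseteq V_{n-1}$, where $V_{-1}=X$. Player II answers with an open set $V_n$ such that $x_n\in V_n\subseteq U_n$. Player II wins the play if $\{V_n\}_{n\in\omega}$ is a neighborhood basis of some $x\in\bigcap_n V_n$. We call $x$ the \emph{limit} of the play. We say that \emph{Player II wins $\game(X)$} if Player II has a winning strategy, which by convention is the case when $X$ is empty.

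\section{Resolvable sets}\label{sec:resolvable}

In this section $X$ is an arbitrary topological space. It will be convenient to describe well-ordered partitions by functions.

\begin{definition}
A \emph{rank function} on $X$ is a function $\rho$ from $X$ to a well-ordered set such that every $x\in X$ has a neighborhood on which $\rho\leq\rho(x)$. Its \emph{fibers} are the non-empty sets $\rho^{-1}(\alpha)$. A subset of $X$ is \emph{resolvable} if it is a union of fibers of some rank function, and it is $H_\delta$ if it is a countable intersection of resolvable sets.
\end{definition}

Equivalently, $\rho$ is a rank function if each set $\{\rho\leq\alpha\}$ is open. We take the values to be ordinals whenever this is convenient. The following facts are standard.

\begin{lemma}\label{lem:ranks}
\mbox{}
\begin{enumerate}
\item
Let $\rho$ be a rank function on $X$, and let $\lambda_P$ be an ordinal-valued rank function on $P$ for each fiber $P$ of $\rho$. The function that sends $x\in P$ to $\langle\rho(x),\lambda_P(x)\rangle$ is a rank function for the lexicographic order. In particular, if $A_P$ is resolvable in $P$ for each $P$, then $\bigcup_P A_P$ is resolvable in $X$.
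\item
Let $\mathcal A$ be a family of sets such that every non-empty subset of $X$ has a non-empty relatively open subset in $\mathcal A$. Then $X$ has a rank function whose fibers all belong to $\mathcal A$.
\item
Every ordinal-valued rank function on a subspace $Y\subseteq X$ extends to a rank function on $X$.
\item
If a rank function $\rho$ on $X$ is locally constant on a subspace $A$, then there is a locally closed $L\subseteq X$ with $A\subseteq L$ and $\rho(L)=\rho(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $x\in P$, take a neighborhood of $x$ on which $\rho\leq\rho(x)$ and on whose intersection with $P$ we have $\lambda_P\leq\lambda_P(x)$.

(2) As long as $X\setminus\bigcup_{\beta<\alpha}P_\beta$ is non-empty, choose a non-empty relatively open subset $P_\alpha\in\mathcal A$ of it. By induction each $\bigcup_{\beta\leq\alpha}P_\beta$ is open. Let $\rho=\alpha$ on $P_\alpha$.

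(3) Given $\rho$ on $Y$, send $x\in X$ to the least $\alpha$ such that $\rho\leq\alpha$ on $U\cap Y$ for some open $U\ni x$.

(4) For $a\in A$, choose an open $U_a\ni a$ such that $\rho\leq\rho(a)$ on $U_a$ and $\rho=\rho(a)$ on $U_a\cap A$. Let $L=\overline A\cap\bigcup_{a\in A}U_a$. If $x\in\overline A\cap U_a$, then the neighborhood $U_a\cap\{\rho\leq\rho(x)\}$ of $x$ meets $A$. Hence $\rho(a)\leq\rho(x)\leq\rho(a)$.
\end{proof}

By (1), the resolvable sets form a Boolean algebra. It contains the open sets, so every $\bpi 2$ set is $H_\delta$. By (2), a set $A$ is resolvable if and only if every non-empty set has a non-empty relatively open subset that is contained in $A$ or disjoint from $A$. Our definition therefore agrees with Hausdorff's (see \cite[\S 12]{kuratowski}).

A family of disjoint sets is \emph{isolated} if each member is relatively open in the union of the family. It is \emph{$\sigma$-isolated} if it is a countable union of isolated families.

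\begin{definition}
A space is \emph{hereditarily weakly $\theta$-refinable} if every family $\mathcal U$ of open sets has a $\sigma$-isolated refinement with union $\bigcup\mathcal U$. A rank function on $X$ is \emph{decomposable} if $X$ is a countable union of subspaces on each of which the function is locally constant.
\end{definition}

For the equivalence with the usual definition of weak $\theta$-refinability, see \cite{bennett}. Every space with a $\sigma$-isolated network has this property. This includes all countably based spaces and all metrizable spaces. The next lemma is essentially known (see \cite{hansell}), and we give the short proof.

\begin{lemma}\label{lem:decomposable}
$X$ is hereditarily weakly $\theta$-refinable if and only if every rank function on $X$ is decomposable. In this case every resolvable subset of $X$ is $\bdelta 2$, so the $H_\delta$ subsets of $X$ are exactly the $\bpi 2$ subsets.
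\end{lemma}
\begin{proof}
Assume that all rank functions are decomposable, and let $\mathcal U=\{U_\alpha\}_{\alpha<\kappa}$ be a family of open sets. Let $\rho(x)$ be the least $\alpha$ with $x\in U_\alpha$, or $\kappa$ if there is none. If $X=\bigcup_k A_k$ and $\rho$ is locally constant on each $A_k$, then the isolated families $\{A_k\cap\rho^{-1}(\alpha)\}_{\alpha<\kappa}$ together form the required refinement.

For the converse, we show by induction on $\alpha$ that a rank function $\rho$ is decomposable on the open set $X_\alpha=\{\rho<\alpha\}$. At a successor stage at most one fiber is added. At a limit stage, let $\bigcup_k\mathcal E_k$ be a refinement of $\{X_\beta\}_{\beta<\alpha}$ with union $X_\alpha$ and with each $\mathcal E_k$ isolated. By the induction hypothesis, each $E\in\mathcal E_k$ is a union of sets $E_m$ ($m\in\omega$) on which $\rho$ is locally constant. Then $\rho$ is locally constant on $\bigcup\{E_m \mid E\in\mathcal E_k\}$ for all $k$ and $m$.

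Finally, if $\rho$ is decomposable, then $\rho^{-1}(S)$ is a countable union of sets on which $\rho$ is locally constant. It is therefore $\bsigma 2$ by Lemma~\ref{lem:ranks}(4). The same holds for its complement.
\end{proof}

\section{A game theoretic characterization in arbitrary weight}\label{sec:game}

In this section we turn a winning strategy for Player II into a complete quasi-metric. We first note that ranks pass to the limit of a play.

\begin{lemma}\label{lem:limit}
Let $x$ be the limit of a play of $\game(X)$ won by Player II, and let $\rho$ be a rank function on $X$. If $\rho\leq\alpha$ on some $U_n$, and $\rho(x_m)=\alpha$ for all large $m$, then $\rho(x)=\alpha$.
\end{lemma}
\begin{proof}
We have $\rho(x)\leq\alpha$ because $x\in U_n$. The neighborhood $\{\rho\leq\rho(x)\}$ of $x$ contains $x_m$ for all large $m$, so $\alpha\leq\rho(x)$.
\end{proof}

The game refers only to $\tau_d$, whereas completeness refers to $\widehat d$. The following lemma connects the two.

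\begin{lemma}\label{lem:fragment}
Let $(X,d)$ be a quasi-metric space such that Player II wins $\game(X)$, and let $\varepsilon>0$. Then every non-empty $F\subseteq X$ has a non-empty relatively open subset of $\widehat d$-diameter at most $\varepsilon$.
\end{lemma}
\begin{proof}
Suppose that $F$ is a counterexample, and let Player I play as follows against a winning strategy. Given that $V_{n-1}$ meets $F$, Player I chooses $x_n,y_n\in V_{n-1}\cap F$ with $d(x_n,y_n)>\varepsilon$, and plays $x_n$ together with the open set
\[U_n=\{z\in V_{n-1} \mid d(z,y_n)>\varepsilon\}.\]
The answer $V_n$ contains $x_n$, so it again meets $F$. The limit $x$ of this play belongs to every $U_n$, hence $d(x,y_n)>\varepsilon$ for all $n$. But $y_n\in V_{n-1}\subseteq B_d(x,\varepsilon)$ for large $n$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $(X,d)$ be a quasi-metric space such that Player II wins $\game(X)$. Then there are rank functions $\rho_n$ ($n\in\omega$) on $X$ such that:
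\begin{enumerate}
\item
every fiber of $\rho_{n+1}$ is contained in a fiber of $\rho_n$,
\item
every fiber of $\rho_n$ has $\widehat d$-diameter at most $2^{-n}$,
\item
if $P_0\supseteq P_1\supseteq\cdots$ and each $P_n$ is a fiber of $\rho_n$, then $\bigcap_n P_n\neq\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that $X$ is non-empty, and fix a winning strategy. While constructing $\rho_n$, we attach to each of its fibers $P$ a position
\[\pi_P=(x_0,U_0,V_0,\ldots,x_n,U_n,V_n)\]
that follows the strategy and satisfies $x_n\in P\subseteq V_n$. We begin with a constant function $\rho_{-1}$, and attach the empty position to its fiber $X=V_{-1}$.

Let $Q=\rho_{n-1}^{-1}(\alpha)$ be a fiber of $\rho_{n-1}$, and let $V_{n-1}\supseteq Q$ be the last set of $\pi_Q$. Put
\[U_n=V_{n-1}\cap\{\rho_{n-1}\leq\alpha\},\]
which is an open set containing $Q$. Let $\mathcal A$ consist of those $P\subseteq Q$ that have $\widehat d$-diameter at most $2^{-n}$ and contain a point $x_n$ with the following property: the strategy answers the move $(x_n,U_n)$, played after $\pi_Q$, with a set $V_n\supseteq P$.

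Every non-empty $F\subseteq Q$ has a non-empty relatively open subset in $\mathcal A$. Indeed, Lemma~\ref{lem:fragment} provides a non-empty relatively open $F'\subseteq F$ of diameter at most $2^{-n}$. If $x_n\in F'$ and $V_n$ is the answer to $(x_n,U_n)$, then $F'\cap V_n\in\mathcal A$. By Lemma~\ref{lem:ranks}(2), $Q$ has a rank function with fibers in $\mathcal A$. To each of these fibers we attach an extension of $\pi_Q$ that witnesses its membership in $\mathcal A$. Doing this for every $Q$ and applying Lemma~\ref{lem:ranks}(1), we obtain $\rho_n$.

Conditions 1 and 2 hold by construction. Given $P_0\supseteq P_1\supseteq\cdots$ as in condition 3, the positions $\pi_{P_n}$ extend one another and form a play with a limit $x$. Let $\alpha$ be the value of $\rho_n$ on $P_n$. Then $\rho_n\leq\alpha$ on $U_{n+1}$, and $x_m\in P_m\subseteq P_n$ for $m\geq n$. Lemma~\ref{lem:limit} gives $x\in P_n$.
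\end{proof}

\begin{theorem}\label{thm:game}
A quasi-metrizable space $X$ is completely quasi-metrizable if and only if Player II wins $\game(X)$.
\end{theorem}
\begin{proof}
The forward direction is as in \cite[Theorem 51]{debrecht}. Given a complete $d$, Player II plays $V_n=B_d(x_n,r_n)$, where $0<r_n\leq 2^{-n}$ and $B_d(x_n,2r_n)\subseteq U_n$. The sequence $(x_n)$ is Cauchy, and its $\widehat d$-limit $x$ satisfies $d(x_n,x)\leq r_n$. Hence $x\in\bigcap_n U_n=\bigcap_n V_n$. Since $V_n\subseteq B_d(x,d(x,x_n)+2^{-n})$, Player II wins.

Conversely, assume that Player II wins $\game(X)$. Let $d$ be a compatible quasi-metric, and take $(\rho_n)$ from Lemma~\ref{lem:tree}. With $\sup\emptyset=0$, define
\[e(x,y)=\max\big\{d(x,y),\ \sup\{2^{-n} \mid \rho_n(y)>\rho_n(x)\}\big\}.\]
If $\rho_n(z)>\rho_n(x)$, then $\rho_n(y)>\rho_n(x)$ or $\rho_n(z)>\rho_n(y)$. It follows that $e$ is a quasi-metric. We have $e\geq d$, and
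\[B_e(x,\varepsilon)=B_d(x,\varepsilon)\cap\bigcap_{2^{-n}\geq\varepsilon}\{\rho_n\leq\rho_n(x)\}\]
is a finite intersection of $\tau_d$-open sets. Therefore $\tau_e=\tau_d$.

Let $(x_k)$ be Cauchy with respect to $e$. For each $n$, the sequence $(\rho_n(x_k))_k$ is eventually non-increasing, hence eventually constant. So $(x_k)$ eventually stays in one fiber $P_n$ of $\rho_n$. These fibers decrease by condition 1 of Lemma~\ref{lem:tree}, and condition 3 gives $x\in\bigcap_n P_n$. If $x_k\in P_n$, then $\widehat d(x_k,x)\leq 2^{-n}$ and $\rho_i(x_k)=\rho_i(x)$ for all $i\leq n$, so $\widehat e(x_k,x)\leq 2^{-n}$. Thus $e$ is complete.
\end{proof}

A space is \emph{domain-complete} if it is homeomorphic to a $G_\delta$ subspace of a continuous domain, and \emph{LCS-complete} if it is homeomorphic to a $G_\delta$ subspace of a locally compact sober space. We use three results from \cite{lcs}.
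\begin{itemize}
\item
Completely quasi-metrizable spaces are domain-complete (Theorem 4.1 and the remarks preceding it).
\item
Domain-complete spaces are LCS-complete (Proposition 3.3).
\item
In an LCS-complete space, Player II can play so that $\{V_n\}_{n\in\omega}$ is always a neighborhood basis of a non-empty compact set (Proposition 9.1).
\end{itemize}

\begin{theorem}\label{thm:equivalent}
The following are equivalent for a quasi-metrizable space $X$:
\begin{enumerate}
\item
$X$ is completely quasi-metrizable,
\item
$X$ is an open continuous image of a complete metric space,
\item
$X$ is domain-complete,
\item
$X$ is LCS-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications $1\Rightarrow 3\Rightarrow 4$ were just quoted. By Theorem~\ref{thm:game}, it remains to prove $1\Rightarrow 2$, and that Player II wins $\game(X)$ under either 2 or 4.

Let $d$ be complete. Let $M$ be the set of all sequences $(x_n,r_n)_{n\in\omega}$ with $x_n\in X$, $0<r_n\leq 2^{-n}$ and $d(x_n,x_{n+1})<r_n-r_{n+1}$. It is closed in a countable product of discrete spaces, hence completely metrizable. Let $f\colon M\to X$ send such a sequence to the $\widehat d$-limit $x$ of $(x_n)$. Then $d(x_{n+1},x)\leq r_{n+1}$, so $x\in B_d(x_n,r_n)$. Conversely, any $y\in B_d(x_n,r_n)$ is obtained by keeping the terms up to $(x_n,r_n)$ and continuing with the point $y$ and small decreasing radii. So $f$ maps the basic open set determined by these terms onto $B_d(x_n,r_n)$, and $f$ is open and surjective. It is continuous because $B_d(x_n,r_n)\subseteq B_d(x,d(x,x_n)+r_n)$.

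Next let $f\colon M\to X$ be an open continuous surjection from a complete metric space, and put $W_{-1}=M$. Player II chooses an open $W_n\subseteq M$ of diameter at most $2^{-n}$ with $x_n\in f(W_n)$ and $\overline{W_n}\subseteq W_{n-1}\cap f^{-1}(U_n)$, and plays $V_n=f(W_n)$. These sets form a neighborhood basis of $f(p)$, where $\{p\}=\bigcap_n W_n$.

Finally, assume 4 and let $d$ be any compatible quasi-metric. Player II replaces each $U_n$ by $U_n\cap B_d(x_n,2^{-n})$ and then applies the strategy quoted above. The sets $V_n\subseteq B_d(x_n,2^{-n})$ then form a neighborhood basis of a non-empty compact set $K$. The sequence $(x_n)$ has a cluster point $x\in K$. Otherwise, by compactness, some open set containing $K$ would contain $x_n$ for only finitely many $n$, although it includes some $V_m$. Given $\varepsilon>0$, choose $n$ with $d(x,x_n)+2^{-n}<\varepsilon$. Then $V_n\subseteq B_d(x,\varepsilon)$. Since $x\in\bigcap_n V_n$, Player II wins.
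\end{proof}

In particular, every quasi-metrizable space that is locally compact and sober, or \v Cech-complete, is completely quasi-metrizable. It was asked in \cite{lcs} whether a sober space on which Player II wins must be domain-complete (see \cite{xi} for recent progress). Theorems~\ref{thm:game} and~\ref{thm:equivalent} give a positive answer for quasi-metrizable spaces.

\begin{corollary}
Every regular space that admits a left $K$-complete quasi-metric is completely quasi-metrizable.
\end{corollary}
\begin{proof}
Let $d$ be left $K$-complete. Player II chooses $V_n$ with $\overline{V_n}\subseteq U_n\cap B_d(x_n,2^{-n})$. Then $(x_n)$ is Cauchy, so it has a $\tau_d$-limit $x$, which lies in $\bigcap_n\overline{V_n}=\bigcap_n V_n$. Since $d(x,x_n)\to 0$, the sets $V_n$ form a neighborhood basis of $x$. Now apply Theorem~\ref{thm:game}.
\end{proof}

Together with K\"unzi's characterization of left $K$-completeness \cite{kunzi}, this shows that every regular quasi-metrizable space with a $\lambda$-base is completely quasi-metrizable.

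\section{Complete subspaces}\label{sec:subspaces}

In this section we prove the main theorem. We treat the two directions separately, because each holds under a weaker assumption on the ambient space. The first extends a result of R. Chen \cite[Proposition 11.4]{chen} from $\bpi 2$ sets to $H_\delta$ sets.

\begin{theorem}\label{thm:inherit}
Let $X$ be a topological space and let $Y\subseteq X$ be $H_\delta$. If Player II wins $\game(X)$, then Player II wins $\game(Y)$.
\end{theorem}
\begin{proof}
Write $Y=\bigcap_i\rho_i^{-1}(S_i)$, where each $\rho_i$ is a rank function on $X$. Player II maintains an auxiliary play $(x_n,U'_n,V'_n)_{n\in\omega}$ of $\game(X)$ that follows a winning strategy. When Player I plays $(x_n,U_n)$ in $Y$, Player II chooses an open $U'_n\subseteq V'_{n-1}$ such that $x_n\in U'_n\cap Y\subseteq U_n$ and such that $\rho_i\leq\rho_i(x_n)$ on $U'_n$ for all $i\leq n$. The strategy returns $V'_n$, and Player II plays $V_n=V'_n\cap Y$.

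Let $x\in X$ be the limit of the auxiliary play. For each $i$, the sequence $(\rho_i(x_n))_{n\geq i}$ is non-increasing, so it has an eventual value $\alpha_i$. This value lies in $S_i$ because all $x_n$ lie in $Y$. Lemma~\ref{lem:limit} gives $\rho_i(x)=\alpha_i$. Hence $x\in Y$, and $\{V_n\}_{n\in\omega}$ is a neighborhood basis of $x$ in $Y$.
\end{proof}

\begin{theorem}\label{thm:absolute}
Every completely quasi-metrizable subspace $Y$ of a quasi-metric space $(X,d)$ is $H_\delta$ in $X$.
\end{theorem}
\begin{proof}
Player II wins $\game(Y)$ by Theorem~\ref{thm:game}. Apply Lemma~\ref{lem:tree} to the restriction of $d$ to $Y$, and extend each of the resulting functions $\rho_n$ to a rank function $\overline\rho_n$ on $X$. With the lexicographic order, $\lambda_n=\langle\overline\rho_0,\ldots,\overline\rho_n\rangle$ is a rank function on $X$.

If a fiber $R$ of $\lambda_n$ meets $Y$, then $R\cap Y$ is a fiber of $\rho_n$. For each such $R$, choose $y_R\in R\cap Y$ and define
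\[R^*=\{x\in R \mid d(y_R,x)<2^{1-n}\ \text{and}\ d(x,y_R)\leq 2^{-n}\}.\]
This set is locally closed in $R$ and contains $R\cap Y$. Let $H_n$ be the union of these sets $R^*$. Then $Y\subseteq H_n$, and $H_n$ is resolvable by Lemma~\ref{lem:ranks}(1).

Let $x\in\bigcap_n H_n$, and let $R_n$ be the fiber of $\lambda_n$ that contains $x$. The sets $R_n\cap Y$ form a decreasing sequence of fibers of the functions $\rho_n$, so they have a common point $y\in Y$. For every $n$,
\[\widehat d(x,y)\leq\widehat d(x,y_{R_n})+\widehat d(y_{R_n},y)\leq 3\cdot 2^{-n}.\]
Thus $x=y$, and $Y=\bigcap_n H_n$.
\end{proof}

Subspaces of quasi-metrizable spaces are quasi-metrizable. Combining Theorems~\ref{thm:game}, \ref{thm:inherit} and~\ref{thm:absolute} therefore proves our main result.

\begin{theorem}\label{thm:main}
A subspace of a completely quasi-metrizable space is completely quasi-metrizable if and only if it is $H_\delta$.
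\end{theorem}

By Lemma~\ref{lem:decomposable}, we obtain the following. The countably based case is \cite[Theorem 23]{debrecht}.

\begin{corollary}\label{cor:pi2}
Let $X$ be completely quasi-metrizable and hereditarily weakly $\theta$-refinable. A subspace of $X$ is completely quasi-metrizable if and only if it is $\bpi 2$.
\end{corollary}

The next corollary provides most of the examples in the rest of the paper.

\begin{corollary}\label{cor:graph}
Let $M$ be completely quasi-metrizable, let $\kappa$ be an ordinal, and let $G_\alpha\subseteq M$ be $H_\delta$ for each $\alpha<\kappa$. Then the subspace $\bigcup_{\alpha<\kappa}G_\alpha\times\{\alpha\}$ of $M\times\kappa^\downarrow$ is completely quasi-metrizable.
\end{corollary}
\begin{proof}
Write $G_\alpha=\bigcap_n H_{\alpha,n}$ with each $H_{\alpha,n}$ resolvable. The second projection is a rank function on $M\times\kappa^\downarrow$. So $\bigcup_\alpha H_{\alpha,n}\times\{\alpha\}$ is resolvable for each $n$ by Lemma~\ref{lem:ranks}(1), and Theorem~\ref{thm:main} applies to the intersection of these sets.
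\end{proof}

\section{Borel complexity of complete subspaces}\label{sec:borel}

Every Borel subset of $\omega_1^\downarrow$ is countable or co-countable, while every subspace is completely quasi-metrizable. So $H_\delta$ cannot be replaced by $\bpi 2$ in Theorem~\ref{thm:main}. In this section we identify the spaces for which a Borel bound is always available, and find the best such bound.

\begin{theorem}\label{thm:dichotomy}
The following are equivalent for a completely quasi-metrizable space $Y$:
\begin{enumerate}
\item
$Y$ is hereditarily weakly $\theta$-refinable,
\item
$Y$ is $\bpi 3$ in every quasi-metric space in which it is embedded,
\item
$Y$ is Borel in every completely quasi-metrizable space in which it is embedded.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume 1, and let $Y$ be a subspace of a quasi-metric space $X$. By Theorem~\ref{thm:absolute}, $Y=\bigcap_n\rho_n^{-1}(S_n)$ for some rank functions $\rho_n$ on $X$. By Lemma~\ref{lem:decomposable}, $Y=\bigcup_k A_{n,k}$ with $\rho_n$ locally constant on each $A_{n,k}$. Lemma~\ref{lem:ranks}(4) gives locally closed sets $L_{n,k}\subseteq X$ with $A_{n,k}\subseteq L_{n,k}\subseteq\rho_n^{-1}(S_n)$. Then $Y=\bigcap_n\bigcup_k L_{n,k}$ is $\bpi 3$. This proves 2, and 2 clearly implies 3.

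Assume 3, and let $\rho$ be an ordinal-valued rank function on $Y$. For $y\in Y$ and $i\in\{0,1\}$, let $y^i=\langle y,2\cdot\rho(y)+i\rangle$. For a large enough ordinal $\kappa$, consider
\[X=\{y^i \mid y\in Y,\ i\in\{0,1\}\}\subseteq Y\times\kappa^\downarrow.\]
This space is completely quasi-metrizable by Corollary~\ref{cor:graph}. The map $y\mapsto y^0$ is an embedding, because $2\cdot\rho$ is continuous as a map into $\kappa^\downarrow$. Its image is therefore Borel, and so belongs to the $\sigma$-algebra generated by countably many open sets $U_k\subseteq X$.

For each $y$, some $U_k$ must contain exactly one of $y^0$ and $y^1$. Every neighborhood of $y^1$ contains $y^0$, so the sets
\[A_k=\{y\in Y \mid y^0\in U_k\ \text{and}\ y^1\notin U_k\}\]
cover $Y$. Given $y\in A_k$, choose a neighborhood $V$ of $y$ on which $\rho\leq\rho(y)$ and such that $X\cap(V\times[0,2\cdot\rho(y)])\subseteq U_k$. If $z\in V$ and $\rho(z)<\rho(y)$, then $2\cdot\rho(z)+1<2\cdot\rho(y)$, so $z^1\in U_k$ and $z\notin A_k$. Thus $\rho$ is constant on $V\cap A_k$. This shows that $\rho$ is decomposable, and 1 follows from Lemma~\ref{lem:decomposable}.
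\end{proof}

In view of Corollary~\ref{cor:pi2}, one might expect $\bpi 2$ in condition 2. In fact $\bpi 3$ is optimal. The proof uses Kurepa's argument that the tree of injective countable sequences of natural numbers is not special (see \cite{todorcevic}).

\begin{theorem}\label{thm:sharp}
There is a completely quasi-metrizable space with a subspace that is completely quasi-metrizable and hereditarily weakly $\theta$-refinable, but not $\bsigma 3$.
\end{theorem}
\begin{proof}
Let $T$ be the set of injective functions from countable ordinals to $\omega$, ordered by inclusion and given the topology of lower sets. Let $Z$ consist of those functions whose domain is a non-zero limit ordinal, and let $Y=T\setminus Z$. Both $T^\omega$ and its subspace $Y^\omega$ are completely quasi-metrizable.

Two non-empty members of $Y$ with the same last value are equal or incomparable. So $Y$ is a countable union of antichains $C_k$, and each $C_k$ is a discrete subspace. For fixed $k_0,\ldots,k_{n-1}$, the sets $\{y_0\}\times\cdots\times\{y_{n-1}\}\times Y^\omega$ with $y_i\in C_{k_i}$ form an isolated family. Together these families form a network for $Y^\omega$, so $Y^\omega$ is hereditarily weakly $\theta$-refinable.

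On the other hand, for every $c\colon Z\to\omega$ there are $z\subsetneq z'$ in $Z$ with $c(z)=c(z')$. Otherwise the recursion
\[t(n)=\langle 0,n\rangle,\qquad t(\delta+n)=\langle c(t|\delta)+1,n\rangle\qquad(\delta\text{ a non-zero limit},\ n\in\omega),\]
where $\langle\cdot,\cdot\rangle$ is a pairing function, would define an injection from $\omega_1$ to $\omega$.

We claim that if $B\subseteq Y^\omega$ is $\bpi 2$ in $T^\omega$, then every finite sequence $s$ of elements of $Y$ has a proper extension $s'$ by elements of $Y$ such that no point of $B$ begins with $s'$. Write $T^\omega\setminus B=\bigcup_j U_j\setminus V_j$ with $U_j$ and $V_j$ open. For $t\in T$, let $p_t\in T^\omega$ consist of $s$, followed by $t$, followed by the empty function repeated forever. If $z\in Z$ then $p_z\notin B$, so there are $j$ and $m>|s|$ such that
\[p_z\notin V_j\qquad\text{and}\qquad\{q\in T^\omega \mid q(i)\subseteq p_z(i)\text{ for all }i<m\}\subseteq U_j.\]
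Choose $z\subsetneq z'$ in $Z$ to which the same pair $j,m$ has been assigned. Let $y\in Y$ be the immediate successor of $z$ that is contained in $z'$, and let $s'=p_y|m$.

Suppose that $q$ begins with $s'$. Then $q(i)\subseteq p_{z'}(i)$ for $i<m$, so $q\in U_j$. Also $p_z(i)\subseteq q(i)$ for all $i$, so every neighborhood of $q$ contains $p_z$, and hence $q\notin V_j$. Thus $q\notin B$, which proves the claim.

Given countably many $\bpi 2$ subsets of $T^\omega$ contained in $Y^\omega$, we apply the claim to each in turn and obtain a point of $Y^\omega$ that lies in none of them. Hence $Y^\omega$ is not $\bsigma 3$ in $T^\omega$.
\end{proof}

The examples so far are not $T_1$, but separation axioms do not remove the difficulty. The space in the next proof is due to R. Pol \cite{pol}, and the use of stationary sets follows ideas of A. H. Stone \cite{stone} and Pol. What we add is that the space and its subspace are completely quasi-metrizable.

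\begin{theorem}\label{thm:pol}
There is a zero-dimensional, Hausdorff, locally Polish, completely quasi-metrizable space of weight $\aleph_1$ that has a non-Borel completely quasi-metrizable subspace.
\end{theorem}
\begin{proof}
Let $M=\omega_1^\omega$ be the product of countably many copies of the discrete space $\omega_1$. For a finite sequence $\sigma$, let $[\sigma]$ be the set of its extensions in $M$. Let $\rho(x)$ be the least $\alpha$ with $x\in\alpha^\omega$. The sets $\{\rho\leq\alpha\}=\alpha^\omega$ are closed in $M$, so each set $M_\alpha=\rho^{-1}(\alpha)$ is $G_\delta$.

Let $X$ be $M$ with all the sets $\alpha^\omega$ added as open sets. Then $X$ is homeomorphic to the graph of $\rho$ in $M\times\omega_1^\downarrow$, so it is completely quasi-metrizable by Corollary~\ref{cor:graph}. It is Hausdorff, and the $\aleph_1$ clopen sets $[\sigma]\cap\alpha^\omega$ form a basis. Each open subspace $\alpha^\omega$ carries a Polish topology enlarged by countably many closed sets, so it is Polish \cite[Lemmas 13.2 and 13.3]{kechris}.

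Choose $S\subseteq\omega_1$ such that both $S$ and its complement are stationary. The set $Y=\rho^{-1}(S)$ is resolvable in $X$, hence completely quasi-metrizable. We show that it is not Borel.

For a limit ordinal $\delta$, the subspace $M_\delta$ of $M$ is Polish and meets $[\sigma]$ for every $\sigma\in\delta^{<\omega}$. Call $A\subseteq X$ \emph{tame} if there is an open $O\subseteq M$ such that $(A\triangle O)\cap M_\delta$ is meager in $M_\delta$ for all $\delta$ in some closed unbounded set of limit ordinals. Countable unions of tame sets are tame.

Complements of tame sets are also tame. Given $O$, let $O'=M\setminus\overline O$, and choose for each $\sigma$ an extension $\sigma^+$ with $[\sigma^+]\subseteq O\cup O'$. For a closed unbounded set of $\delta$, the set $\delta^{<\omega}$ is closed under $\sigma\mapsto\sigma^+$. For these $\delta$, the set $(O\cup O')\cap M_\delta$ is dense and open in $M_\delta$, so $O'$ is a witness for the complement.

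Now let $V$ be open in $X$, and let $O$ be the union of all $[\sigma]\subseteq V$. For each $\sigma$ with $[\sigma]\not\subseteq V$, pick $x_\sigma\in[\sigma]\setminus V$. For a closed unbounded set of $\delta$, we have $x_\sigma\in\delta^\omega$ for all such $\sigma\in\delta^{<\omega}$. Take one of these $\delta$ and a point $x\in V\cap M_\delta$. Then $[x|n]\cap\delta^\omega\subseteq V$ for some $n$, which forces $[x|n]\subseteq V$. So $V$ and $O$ agree on $M_\delta$, and $V$ is tame. It follows that every Borel subset of $X$ is tame.

Suppose that $O$ witnesses that $Y$ is tame. If $O$ is empty, then $(Y\triangle O)\cap M_\delta=M_\delta$ for every $\delta\in S$. If $O$ is non-empty, then $(Y\triangle O)\cap M_\delta$ is non-empty and open in $M_\delta$ for every large enough limit ordinal $\delta\notin S$. In both cases this set is non-meager for a stationary set of $\delta$, which is a contradiction.
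\end{proof}

\section{The range of the $\bpi 2$ characterization}\label{sec:independence}

Theorem~\ref{thm:dichotomy} fixes the subspace and lets the ambient space vary. In this section we fix the ambient space, and ask whether the covering assumption in Corollary~\ref{cor:pi2} is necessary. The answer depends on set theory.

The \emph{Product Measure Extension Axiom} (PMEA) implies that for every set $\kappa$, the usual product measure on $\mathcal P(\kappa)=2^\kappa$ extends to a countably additive measure defined on all subsets of $\mathcal P(\kappa)$. By a theorem of K. Kunen, PMEA is consistent with ZFC if a strongly compact cardinal is (see \cite{nyikos}). The proof below adapts the measure argument of P. Nyikos \cite{nyikos}, which W. Fleissner, R. Hansell and H. Junnila \cite{fhj} applied to analytic-additive families.

\begin{theorem}\label{thm:pmea}
Assume PMEA. The following are equivalent for a completely quasi-metrizable space $X$:
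\begin{enumerate}
\item
$X$ is hereditarily weakly $\theta$-refinable,
\item
the completely quasi-metrizable subspaces of $X$ are exactly its $\bpi 2$ subsets,
\item
every completely quasi-metrizable subspace of $X$ is Borel.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:pi2}, only $3\Rightarrow 1$ needs proof. Assume 3, and let $\rho\colon X\to\kappa$ be a rank function. We must show that $\rho$ is decomposable. Let $\mu$ be a measure on $\mathcal P(\kappa)$ as above, and put $\varepsilon=1/12$.

For each $S\subseteq\kappa$, the set $\rho^{-1}(S)$ is Borel by Theorem~\ref{thm:main}. So there are open sets $U_{S,m}$ ($m\in\omega$) and a Borel set $B_S\subseteq 2^\omega$ with $\rho^{-1}(S)=f_S^{-1}(B_S)$, where $f_S(x)\in 2^\omega$ is the characteristic function of $\{m \mid x\in U_{S,m}\}$. Choose trees $T^1_S$ and $T^0_S$ on $2\times\omega$ whose sets of branches project onto $B_S$ and onto its complement, respectively. For $x\in X$, choose $w_S(x)\in\omega^\omega$ such that $(f_S(x),w_S(x))$ is a branch of $T^1_S$ if $\rho(x)\in S$, and of $T^0_S$ otherwise.

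Say that $h\in\omega^N$ is \emph{good} for $S$ if there are no $u\in 2^N$ and $v^0,v^1\in\omega^N$ such that $v^i\leq h$ pointwise and $(u,v^i)\in T^i_S$ for both $i=0,1$. The two trees have disjoint projections. By K\"onig's lemma, for every $h\in\omega^\omega$ and every $S$, the restriction $h|N$ is good for $S$ for all large $N$.

Fix $x\in X$. By countable additivity we can choose, in this order, a function $h_x\in\omega^\omega$, a number $N=N_x$, and a member $W_x$ of a decreasing countable neighborhood basis of $x$, such that
\begin{gather*}
\mu\{S \mid w_S(x)\not\leq h_x\}<\varepsilon,\\
\mu\{S \mid h_x|N\text{ is not good for }S\}<\varepsilon,\\
\sum_{m<N}\mu\{S \mid x\in U_{S,m}\text{ and }W_x\not\subseteq U_{S,m}\}<\varepsilon.
\end{gather*}
Let $g(x)=\sum_{m<N}\mu\{S \mid x\in U_{S,m}\}$. The \emph{type} of $x$ is the triple consisting of $N_x$, $h_x|N_x$ and $\lfloor g(x)/\varepsilon\rfloor$. There are only countably many types. It therefore suffices to show that $\rho(x)=\rho(y)$ whenever $y\in W_x$ has the same type as $x$.

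Given such $x$ and $y$, let $N=N_x=N_y$ and
\[a=\sum_{m<N}\mu\{S \mid x\in U_{S,m},\ y\notin U_{S,m}\},\qquad b=\sum_{m<N}\mu\{S \mid y\in U_{S,m},\ x\notin U_{S,m}\}.\]
Then $a<\varepsilon$ and $b-a=g(y)-g(x)<\varepsilon$, so $a+b<3\varepsilon$. Hence, for all $S$ outside a set of measure less than $6\varepsilon=1/2$, the following hold: $f_S(x)|N=f_S(y)|N$, $w_S(x)\leq h_x$, $w_S(y)\leq h_y$, and $h_x|N=h_y|N$ is good for $S$. For these $S$, the definition of goodness gives $\rho(x)\in S\iff\rho(y)\in S$. If $\rho(x)\neq\rho(y)$, this equivalence would hold only on a set of measure exactly $1/2$. Therefore $\rho(x)=\rho(y)$.
\end{proof}

A \emph{$Q$-set} is an uncountable set of reals all of whose subsets are relatively $G_\delta$. Such sets exist under Martin's axiom together with the negation of the continuum hypothesis (see \cite{miller}).

\begin{theorem}\label{thm:qset}
If there is a $Q$-set, then some Hausdorff completely quasi-metrizable space satisfies condition 2 of Theorem~\ref{thm:pmea} but not condition 1.
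\end{theorem}
\begin{proof}
Let $x_\alpha$ ($\alpha<\omega_1$) be distinct points of a $Q$-set, and let
\[X=\{\langle x_\alpha,\alpha\rangle \mid \alpha<\omega_1\}\subseteq\mathbb R\times\omega_1^\downarrow.\]
By Corollary~\ref{cor:graph}, $X$ is completely quasi-metrizable. The first projection is a continuous injection into the $Q$-set. So $X$ is Hausdorff and all of its subsets are $G_\delta$, and condition 2 holds by Theorem~\ref{thm:main}.

The second projection is a rank function. Suppose that it is locally constant on $A\subseteq X$. For each $\langle x_\alpha,\alpha\rangle\in A$, there is a rational interval around $x_\alpha$ that contains no $x_\beta$ with $\beta<\alpha$ and $\langle x_\beta,\beta\rangle\in A$. Distinct points of $A$ receive distinct intervals, so $A$ is countable. Hence this rank function is not decomposable, and condition 1 fails by Lemma~\ref{lem:decomposable}.
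\end{proof}

\section{Conclusions}

The characterizations of quasi-Polish spaces by games, by open maps and by $G_\delta$ embeddings into domains do not depend on a countable basis. Quasi-metrizability is enough. The subspace theorem also holds in every weight once $\bpi 2$ sets are replaced by countable intersections of resolvable sets, and hereditary weak $\theta$-refinability marks the point at which the Borel hierarchy stops giving an absolute bound.

Two questions remain open. First, we do not know whether a large cardinal is needed for the consistency of the equivalence in Theorem~\ref{thm:pmea}. Second, Theorem~\ref{thm:sharp} shows that the completely quasi-metrizable spaces which are $\bpi 2$ in every quasi-metric space form a proper subclass of those described in Theorem~\ref{thm:dichotomy}. We do not have an internal description of this subclass.

\end{document}
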